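\documentclass[12pt]{amsart}
\usepackage{graphicx}
\usepackage{amssymb}

\allowdisplaybreaks

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{notation}[theorem]{Notation}

\newcommand{\str}{\mathrm{T}}
\newcommand{\ltr}{{\reflectbox{\tiny$\Gamma$}}}
\newcommand{\rtr}{\Gamma}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\E}{\operatorname{E}}
\newcommand{\Prob}{\operatorname{P}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\fA}{\mathfrak{A}}
\newcommand{\pp}{\mathsf{p}}
\newcommand{\cc}{\mathsf{c}}
\newcommand{\bE}{\mathbf{E}}
\newcommand{\HS}{\mathrm{HS}}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}

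\title[Strong Freeness and the Partial Transpose]
{Strong Freeness and the Partial Transposes of Wishart and
Invariant Random Matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that the partial transposes of a Wishart matrix are strongly
asymptotically free: every polynomial in them converges in norm as well as
in distribution. The number of tensor legs is arbitrary and their dimensions
may grow at unrelated rates. The entries need not be Gaussian, and we find
the optimal condition on their tails. We prove the same result for all
strongly convergent unitarily or orthogonally invariant ensembles, and we
treat the regimes in which some of the dimensions are fixed.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:introduction}

Let $A=(A(i,j))_{ij}$ be a $d_1\times d_1$ array of blocks, each of size
$d_2\times d_2$. We may transpose the array, the blocks, or both:
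\[
A^\ltr=(A(j,i))_{ij},\qquad A^\rtr=(A(i,j)^\str)_{ij},\qquad
A^\str=(A(j,i)^\str)_{ij}.
\]
If $A$ is positive and $A^\rtr$ has even one negative eigenvalue, then $A$
is entangled. Quantum information theory therefore asks about the extreme
eigenvalues of a partial transpose, and a limit distribution does not
determine these.

For a Gaussian Wishart matrix $W$ with $d_1=d_2\to\infty$, Aubrun
\cite{aubrun} proved that $W^\rtr$ has a shifted semi-circular limit and
that its extreme eigenvalues converge to the edges. Banica and Nechita
\cite{bn} found the limit distribution when one dimension is fixed.
Following their work on the full transpose \cite{mp16}, Mingo and Popa
\cite{mp19} proved that $W,W^\ltr,W^\rtr,W^\str$ are asymptotically free
when $d_1,d_2\to\infty$. They extended this to varying block sizes
\cite{mp22} and to unitarily invariant ensembles \cite{mp23}. Park and Youn
\cite{py} proved almost sure asymptotic freeness of all $2^r$ partial
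transposes of a Gaussian Wishart matrix with $r$ tensor legs. Nechita and
Park \cite{np} treated unitarily and orthogonally invariant matrices with
$r$ legs, and left strong convergence for future work.

These freeness theorems concern normalized traces. Strong convergence, which
goes back to Haagerup and Thorbj{\o}rnsen \cite{ht}, asks in addition that
the norm of every polynomial converge. When the number of blocks is fixed, a
partial transpose is a polynomial in the matrix and a fixed set of matrix
units, and its norm can be found from the theorem of Collins and Male
\cite{cm}; see Nechita \cite{nechita}, and also Yin and Zhao \cite{yz}.
When all the dimensions grow this reduction is not available.

In this paper we prove joint strong convergence of all the partial
transposes, with no relation between the dimensions. In particular one
dimension may tend to infinity more slowly than the logarithm of another.
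We do this for every strongly convergent invariant ensemble, and for Wishart
matrices whose entries satisfy $t^4\Prob(|\xi|>t)\to0$. This is
Silverstein's condition \cite{silverstein}, which is already necessary for
the convergence of $\|W\|$.

Our method is to let a random matrix of size $N$ act by multiplication on
polynomials of degree about $(\log N)^2$ in the underlying random variables.
On this space a proper partial transpose is close to the sum of a creation
operator and its adjoint, and the relations among these operators force the
limit to be a reduced free product. Limiting Cuntz relations were used by
Shlyakhtenko \cite{shl} to prove strong convergence for matrices of
$q$-creation operators. Our criterion for freeness adapts the Khintchine
inequality of Ricard and Xu \cite{rx}, and is closely related to a universal
property found by Hasegawa \cite{hasegawa}. The projections to which we
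apply it come from the matrix of Lie algebra generators that Biane
\cite{biane} used in free probability. For non-Gaussian entries we use an
operator form of Lindeberg's replacement method; see \cite{bvh} for another
approach to the universality of norms.

The paper is arranged as follows. Section \ref{sec:notation} states the
results. Section \ref{sec:norms} reduces them to estimates on functions of
low degree, and Section \ref{sec:criterion} gives the criterion for
freeness. The main estimate is Lemma \ref{lemma:key} in Section
\ref{sec:tensor}. In Section \ref{sec:freeness} we prove strong freeness in
the unitarily invariant case. Sections \ref{sec:fixed} and \ref{sec:real}
deal with legs of fixed size and with real matrices, and Section
\ref{sec:wishart} with non-Gaussian entries.

\section{Notation and statement of results}\label{sec:notation}

Fix $r\ge1$ and write $[r]=\{1,\dots,r\}$. Let $N=d_1\cdots d_r$ and
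identify $M_N(\bC)$ with $M_{d_1}(\bC)\otimes\cdots\otimes M_{d_r}(\bC)$. We
call the $r$ factors \emph{legs}. All dimensions and matrices depend on an
index $n$, which we suppress, and $N$ is strictly increasing in $n$. For
$S\subseteq[r]$ let $d_S=\prod_{s\in S}d_s$, and let $A^S$ be the result of
transposing the legs in $S$. Thus for $r=2$ we have $A^{\{1\}}=A^\ltr$ and
$A^{\{2\}}=A^\rtr$. The map $A\mapsto A^S$ permutes the entries, fixes
diagonal matrices and commutes with the adjoint. We write $\tr=N^{-1}\Tr$,
and $\|\cdot\|_\HS$ for the unnormalized Hilbert--Schmidt norm.

Let $x=(x_1,\dots,x_\nu)$ be self-adjoint generators of a unital
$C^*$-algebra $\cA$ with a faithful tracial state $\tau$. Tuples $X$ of
self-adjoint matrices \emph{converge strongly} to $x$ if
\[
\tr f(X)\to\tau(f(x))\quad\text{and}\quad\|f(X)\|\to\|f(x)\|
\]
for every non-commutative polynomial $f$. For random matrices we ask for
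this almost surely or in probability.

Let $\xi$ be a random variable with $\E\xi=0$ and $\E|\xi|^2=1$. We assume
either that $\E\xi^2=0$ (the \emph{complex case}) or that $\xi$ is real
(the \emph{real case}). Let $G$ be an $N\times p$ matrix whose entries are
independent copies of $\xi/\sqrt N$, and let $W=GG^*$. We always assume
that $p/N\to c$ with $0<c<\infty$. The Marchenko-Pastur law with parameter
$c$ is the law whose free cumulants all equal $c$.

\begin{theorem}\label{thm:wishart}
Suppose that $d_1,\dots,d_r\to\infty$ and that
\begin{equation}\label{eq:tail}
\lim_{t\to\infty}t^4\Prob(|\xi|>t)=0.
\end{equation}
In the complex case $(W^S)_{S\subseteq[r]}$ converges strongly in
probability to a free family $(w^S)_{S\subseteq[r]}$. Here $w^\emptyset$
and $w^{[r]}$ are Marchenko-Pastur with parameter $c$, and every other
$w^S$ is semi-circular with mean $c$ and variance $c$. In the real case
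$W^{[r]\setminus S}=W^S$, and the same conclusion holds for the subfamily
with $1\notin S$. For Gaussian $\xi$ the convergence is almost sure.

If \eqref{eq:tail} fails and $d_1=\dots=d_r=n$, then $\|W\|$ has no finite
constant limit in probability.
\end{theorem}

A random tuple $X$ is \emph{unitarily invariant} if
$VXV^*=(VX_jV^*)_j$ has the law of $X$ for each unitary $V$. Orthogonal
invariance is defined in the same way.

\begin{notation}
Given $x$, let $(x^S)_{S\subseteq[r]}$ be the following free tuples, realized
in the reduced free product of the $C^*$-algebras that they generate. The
tuple $x^\emptyset$ is $x$, and $x^{[r]}$ is $x$ viewed in the opposite
algebra. For every other $S$, the tuple $x^S$ is a semi-circular family with
means $\tau(x_j)$ and covariance
$\sigma_{ij}=\tau(x_ix_j)-\tau(x_i)\tau(x_j)$.
\end{notation}

\begin{theorem}\label{thm:invariant}
Suppose that $d_1,\dots,d_r\to\infty$ and that the random tuple $X$ converges
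strongly to $x$, almost surely or in probability.
\begin{enumerate}
\item[(\textit{i})] If $X$ is unitarily invariant, then
$(X^S)_{S\subseteq[r]}$ converges strongly, in the same mode, to
$(x^S)_{S\subseteq[r]}$.
\item[(\textit{ii})] If $X$ is orthogonally invariant and
$X_j^\str=\pm X_j$, with a fixed sign for each $j$, then the same holds for
the subfamily with $1\notin S$.
\end{enumerate}
\end{theorem}

The next theorem covers the remaining regimes. It also shows that every
non-trivial leg must grow for the whole family to be free.

\begin{theorem}\label{thm:fixed}
Let $B$ be a proper subset of $[r]$. Suppose that $d_s\ge2$ is fixed for
$s\in B$ and that $d_s\to\infty$ for $s\notin B$. Let $X$ be as in Theorem
\ref{thm:invariant}, or let $X=W$ with \eqref{eq:tail}. In the real and
orthogonal cases assume that $1\notin B$, and use only sets $S$ with
$1\notin S$.

Then $(X^S)_S$ converges strongly, and the subfamilies
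$\{X^S: S\setminus B=R\}$, indexed by $R$, are free in the limit. If
$S\setminus B=S'\setminus B$, the limits of $X_j^S$ and $X_j^{S'}$ have
covariance $\sigma_{jj}/d_{S\triangle S'}$. So they are not free unless
$x_j$ is a scalar.
\end{theorem}

\begin{remark}
Strong convergence implies convergence of spectra. Thus in Theorem
\ref{thm:invariant} the smallest eigenvalue of $X_j^S$ tends to
$\tau(x_j)-2\sqrt{\sigma_{jj}}$ for every proper non-empty $S$. For $W$ the
limit is $c-2\sqrt c$. Hence Aubrun's threshold $c=4$ for a positive partial
transpose holds for all the cuts at once, however unbalanced they are, and
for all entries satisfying \eqref{eq:tail}.
\end{remark}

\section{A general bound for norms}\label{sec:norms}

Suppose that for each $n$ we have a probability space and closed subspaces
$\bC1=\cH_0\subseteq\cH_1\subseteq\cdots$ of its $L^2$ space. We think of
$\cH_k$ as the functions of degree at most $k$. We consider matrices $T$,
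possibly rectangular, whose entries are operators on $\bigcup_k\cH_k$ that
have adjoints on this space. A random matrix acts by multiplication.

A sequence of such matrices is \emph{local} if there is a $b$, independent
of $n$, such that the entries of $T$ and $T^*$ map each $\cH_k$ into
$\cH_{k+b}$. Let $\|T\|_k$ be the norm of $T$ on vectors with entries in
$\cH_k$. Then
\begin{equation}\label{eq:local}
\|T^*\|_k\le\|T\|_{k+b},\quad
\|T'T\|_k\le\|T'\|_{k+b}\|T\|_k,\quad
\|T\|_k^2\le\|T^*T\|_k .
\end{equation}

\begin{notation}
Put $q=\lceil(\log N)^2\rceil$ and
\[
\tn T=\sup_{K\ge1}\ \limsup_{n\to\infty}\|T\|_{Kq}.
\]
We write $T=O(\varepsilon_n)$ if $\|T\|_{Kq}=O(\varepsilon_n)$ for every
fixed $K$, and $T=o(1)$ if $\tn T=0$. By \eqref{eq:local}, these estimates
obey the usual rules for products and adjoints.
\end{notation}

By \eqref{eq:local}, $\tn\cdot$ is a $C^*$-seminorm on the $*$-algebra of
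local sequences of $N\times N$ matrices with $\tn T<\infty$. Let $\fA$ be the
unital $C^*$-algebra obtained by dividing out the null space and completing.
We write $[T]$ for the class of $T$.

Let $\tr T=N^{-1}\sum_iT_{ii}$. The matrix $1\otimes\tr T$ is an average of
conjugates of $T$ by deterministic unitaries, so $\|\tr T\|_k\le\|T\|_k$.
Thus $\tr$ induces a unital contraction $\bE:\fA\to\fA$, which is
necessarily positive. Applying the Cauchy--Schwarz inequality to
$\psi\circ\bE$, for each state $\psi$, we get
\begin{equation}\label{eq:cs}
\bE(aa^*)=0\quad\Longrightarrow\quad\bE(az)=\bE(za^*)=0
\quad\text{for all } z\in\fA.
\end{equation}

\begin{definition}
A local tuple $Y$ of self-adjoint random matrices is \emph{dominated} by a
tuple $y$, in a $C^*$-algebra with a faithful trace $\tau$, if for every
polynomial $f$
\[
\tn{f(Y)}\le\|f(y)\|\quad\text{and}\quad \tr f(Y)=\tau(f(y))+o(1).
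\]
\end{definition}

\begin{lemma}\label{lemma:domination}
Suppose that $Y$ is dominated by $y$. Given $f$ and $\varepsilon>0$, for
large $n$ the event
\begin{equation}\label{eq:bad}
\|f(Y)\|>\|f(y)\|+\varepsilon\quad\text{or}\quad
|\tr f(Y)-\tau(f(y))|>\varepsilon
\end{equation}
has probability at most $2N^{-2}$. Consequently $Y$ converges strongly to
$y$ almost surely.
\end{lemma}

\begin{proof}
Let $T$ be a local $N\times N$ random matrix with $\tn T\le t$. Each constant
basis vector $e_i$ has degree $0$, so for large $n$
\[
\E\|T\|^{4q}\le\E\Tr(T^*T)^{2q}=\sum_i\|(T^*T)^qe_i\|_{L^2}^2
\le N(t+\varepsilon/2)^{4q}.
\]
Since $q/\log N\to\infty$, Markov's inequality gives
$\Prob(\|T\|>t+\varepsilon)\le N^{-2}$ for large $n$. Apply this to $f(Y)$
and to $\tr f(Y)-\tau(f(y))$, and use the Borel--Cantelli lemma. The
inequality $\liminf\|f(Y)\|\ge\|f(y)\|$ follows from the convergence of
traces, because $\tau$ is faithful.
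\end{proof}

\section{A criterion for strong freeness}\label{sec:criterion}

Let $(\cA_i,\tau_i)_{i\in I}$ be finitely many unital $C^*$-algebras with
faithful tracial states, and let $\cA_i^\circ=\ker\tau_i$. We give the
algebraic free product the norm and the trace $\tau$ of the reduced free
product. A \emph{reduced word} of length $\ell$ is a product
$a_1\cdots a_\ell$ with $a_j\in\cA_{i_j}^\circ$ and $i_j\ne i_{j+1}$. We use
the following theorem of Ricard and Xu \cite[\S3]{rx}: the natural
projection onto the span of the reduced words of length $\ell$ has norm
$O(\ell+1)$. For a projection $\pp$ we write $\pp^\perp=1-\pp$.

\begin{proposition}\label{prop:criterion}
Let $\pi_i:\cA_i\to\fA$ be unital $*$-homomorphisms, and let
$\pp_i\in\fA$ be mutually orthogonal projections such that
\begin{equation}\label{eq:pingpong}
\pp_i^\perp\pi_i(a)\pp_i^\perp=\tau_i(a)\pp_i^\perp\qquad(a\in\cA_i).
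\end{equation}
Let $\pi$ be the induced homomorphism of the algebraic free product.
\begin{enumerate}
\item[(\textit{i})] For all $y$ we have $\|\pi(y)\|\le\|y\|$.
\item[(\textit{ii})] If $y$ is a reduced word that begins in $\cA_i$ and ends
in $\cA_j$, then $\pi(y)\in\pp_i\fA+\fA\pp_j$. Hence if $\bE(\pp_i)=0$ for
all $i$, then $\bE(\pi(y))=\tau(y)1$ for all $y$.
\end{enumerate}
\end{proposition}

\begin{proof}
We follow the proof of \cite[Theorem 2.5]{rx}. For $a\in\cA_i^\circ$,
Equation \eqref{eq:pingpong} gives
\[
\pi(a)=\cc(a)+\pp_i\pi(a)\pp_i+\cc(a^*)^*,\qquad
\cc(a)=\pp_i\pi(a)\pp_i^\perp=\pi(a)\pp_i^\perp .
\]
Call these the creation, diagonal and annihilation parts. Expand a reduced
word accordingly. Because the $\pp_i$ are orthogonal, a diagonal or
annihilation part can be followed only by an annihilation part. So each
non-zero term consists of creations, then at most one diagonal part, then
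annihilations. Together with \eqref{eq:cs} this proves (\textit{ii}).

Now let $y$ be a linear combination of reduced words of length exactly
$\ell\ge1$. In each $\cA_i^\circ$ choose a finite orthonormal set of
self-adjoint elements whose span contains the relevant letters of $y$. Below,
$w$ and $v$ are reduced words in these elements. For $w=a_1\cdots a_k$ put
$\cc_w=\cc(a_1)\cdots\cc(a_k)$, and let $\cc_w=1$ for the empty word.

For $a\in\cA_i^\circ$ and $a'\in\cA_j^\circ$ we have
$\cc(a)^*\cc(a')=\delta_{ij}\tau(a^*a')\pp_i^\perp$, and
$\pp_i^\perp\cc(a')=\cc(a')$ if $i\ne j$. So the $\cc_w$ with $|w|=k$ are
partial isometries with orthogonal ranges, and the row $(\cc_w)_{|w|=k}$ is
a contraction.

Write $y=\sum y_{wv}wv^*$ with $|w|=k$, $|v|=\ell-k$ and $wv^*$ reduced. The
terms with $k$ creations and no diagonal part add up to
$\sum y_{wv}\cc_w\cc_v^*$. The norm of this is at most
$(\sum|y_{wv}|^2)^{1/2}=\tau(y^*y)^{1/2}\le\|y\|$.

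Next write $y=\sum_i\sum_{w,v}w\,y^i_{wv}v^*$, where $|w|=k$,
$|v|=\ell-k-1$, neither $w$ nor $v$ ends in $\cA_i$, and
$y^i_{wv}\in\cA_i^\circ$. The terms with $k$ creations and a diagonal part
add up to
\[
\sum_i\sum_{w,v}\cc_w\pp_i\pi_i(y^i_{wv})\pp_i\cc_v^* .
\]
The norm of this is at most $\sum_i\|(y^i_{wv})_{w,v}\|$, where the norms are
those of matrices over $\cA_i$.

We claim that $\|(y^i_{wv})\|\le\|y\|$. If $|w|=|w'|$, then by induction
$w^*w'-\delta_{ww'}$ is a combination of non-empty reduced words that begin
in the algebra where $w$ ends, and end in the algebra where $w'$ ends. So if
neither $w$ nor $v$ ends in $\cA_i$, then $w^*yv-y^i_{wv}$ is a combination
of reduced words having a letter outside $\cA_i$. Hence
\[
\tau(a'^*w^*yva)=\tau(a'^*y^i_{wv}a)\qquad(a,a'\in\cA_i).
\]
The subspaces $wL^2(\cA_i)$, for such $w$ of a given length, are orthogonal
copies of $L^2(\cA_i)$. Thus $(y^i_{wv})$ is a compression of $y$, which
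proves the claim.

We have shown that $\|\pi(y)\|\le(\ell+1+|I|\ell)\|y\|$. By the theorem of
Ricard and Xu there is a constant $C$ such that
$\|\pi(y)\|\le C(\ell+1)^3\|y\|$ whenever $y$ is a combination of words of
length at most $\ell$. Applying this to $(y^*y)^m$ gives
$\|\pi(y)\|^{2m}\le C(2m\ell+1)^3\|y\|^{2m}$. Let $m\to\infty$.
\end{proof}

\section{Asymptotics of Tensor Representations}\label{sec:tensor}

In this section the probability space is $U(N)$ with Haar measure, $U$ is
the coordinate matrix, and $\cH_k$ consists of the polynomials of degree at
most $k$ in the entries of $U$ and $\overline U$. The group acts on $\cH_k$
by
\[
(\lambda(g)\phi)(U)=\phi(g^{-1}U),\qquad(\rho(g)\phi)(U)=\phi(Ug),
\]
and we use the same letters for the actions of the Lie algebra.

Let $(h_\alpha)$ be an orthonormal basis of the skew-Hermitian matrices for
the inner product $N\Tr(h^*h')$. On $\bC^N\otimes\bC^N$ let $F$ be the flip,
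and let $\omega$ be the projection onto the span of $\sum_ie_i\otimes e_i$.
Then
\begin{equation}\label{eq:casimir}
\sum_\alpha h_\alpha\otimes h_\alpha=-F/N,\qquad
\sum_\alpha h_\alpha\otimes\overline h_\alpha=\omega,\qquad
\sum_\alpha h_\alpha^2=-1 .
\end{equation}
Define self-adjoint operators on $\bC^N\otimes\cH_k$ by
\[
Q_+=\sum_\alpha h_\alpha\otimes\lambda(h_\alpha),\qquad
Q_-=\sum_\alpha\overline h_\alpha\otimes\lambda(h_\alpha),
\]
and let $P_\pm$ be the spectral projection of $Q_\pm$ for the interval
$(1/2,\infty)$. Define $\widehat Q_\pm$ in the same way, with $\rho$ in place
of $\lambda$. All these operators are compatible as $k$ varies, and they
preserve the degree.

For either action, each irreducible component of $\cH_k$ occurs in a tensor
product of at most $k$ factors, each equal to the defining representation
$V$ or to $\overline V$. So a norm estimate that involves only $Q_\pm$,
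$P_\pm$ and deterministic matrices may be checked with $\cH_k$ replaced by
such a tensor product.

There, let $F_m$ and $\omega_m$ denote $F$ and $\omega$ acting on the matrix
space $\bC^N$ and on the $m$th factor. Let $\Omega_+$ be the sum of the
$\omega_m$ over the factors $\overline V$, and let $\Omega_-$ be the sum over
the factors $V$. By \eqref{eq:casimir}, $Q_\pm-\Omega_\pm$ is a sum of at
most $k$ terms $-F_m/N$. For $A\in M_N(\bC)$ and $m\ne m'$ we have
\begin{equation}\label{eq:omega}
\omega_mA\omega_m=\tr(A)\omega_m,\qquad
\|\omega_mA\omega_{m'}\|\le\|A\|/N,\qquad \tr\omega_m=N^{-2}.
\end{equation}
The inequality holds because $\|\omega_m\omega_{m'}\|=1/N$, and because in
$A\omega_{m'}$ we may replace $A$ by $A^\str$ acting on the factor $m'$,
which commutes with $\omega_m$.

It follows that $\|\Omega_\pm^2-\Omega_\pm\|\le k^2/N$. So the spectrum of
$\Omega_\pm$ is within $2k^2/N$ of $\{0,1\}$, and that of $Q_\pm$ is within
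$3k^2/N$. Therefore
\begin{equation}\label{eq:close}
\|P_\pm-Q_\pm\|\le3k^2/N,\qquad\|P_\pm-\Omega_\pm\|\le4k^2/N .
\end{equation}

\begin{notation}
For a deterministic $A\in M_N(\bC)$ let $A_+=UAU^*$ and
$A_-=A_+^\str=\overline U A^\str\overline U^{\,*}$. The letters $\epsilon$ and
$\eta$ denote signs.
\end{notation}

\begin{lemma}\label{lemma:compression}
We have $\tr P_\epsilon=o(1)$. If $A$ is deterministic and of bounded norm,
then
\[
P_\epsilon AP_\epsilon=\tr(A)P_\epsilon+O(q^2/N),\qquad
P_\epsilon^\perp A_\epsilon P_\epsilon^\perp
=\tr(A)P_\epsilon^\perp+O(q^2/N).
\]
\end{lemma}

\begin{proof}
The first two claims follow from \eqref{eq:omega} and \eqref{eq:close}. The
same calculation for $\rho$ gives
\begin{equation}\label{eq:right}
\widehat Q_+A\widehat Q_+=\tr(A)\widehat Q_++O(q^2/N).
\end{equation}
For a vector-valued polynomial $\phi$, the product rule gives
\[
U^*Q_+(U\phi)=-U^*\sum_\alpha h_\alpha^2\,U\phi
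+\sum_\alpha U^*h_\alpha U\,\frac{d}{dt}\Big|_{t=0}
\phi\big(Ue^{-tU^*h_\alpha U}\big).
\]
For each $U$, the matrices $U^*h_\alpha U$ form another orthonormal basis, so
the last sum is $-\widehat Q_+\phi$. Thus $U^*Q_+U=1-\widehat Q_+$, and
$U^*P_+^\perp U=\widehat Q_++O(q^2/N)$. Conjugating \eqref{eq:right} by $U$
proves the last claim for $\epsilon=+$. For $\epsilon=-$ replace $U$ and $A$
by $\overline U$ and $A^\str$, and replace the matrix coefficients $h_\alpha$
by $\overline h_\alpha$.
\end{proof}

We now factor the partial transpose. Let $E^S_{ab}\in M_N(\bC)$, for
$a,b\in[d_S]$, be the matrix units of the legs in $S$. Form a row and a
column, both indexed by the pairs $(a,b)$:
\[
u_S=d_S^{1/2}(E^S_{ab})_{(a,b)},\qquad v_S=d_S^{-1/2}(E^S_{ab})_{(a,b)}.
\]
So $u_S$ maps $\bC^{d_S^2}\otimes\bC^N$ to $\bC^N$, and $v_S$ goes the other
way. Operators are extended to the auxiliary space $\bC^{d_S^2}$ by the
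identity. Then for any matrix $T$ with operator entries
\begin{equation}\label{eq:factor}
T^S=\sum_{a,b}E^S_{ab}TE^S_{ab}=u_STv_S,\qquad
\|u_S\|=d_S,\qquad v_S^*v_S=1 .
\end{equation}
Also $v_S^*=d_S^{-1}u_S\Sigma$, where $\Sigma$ is the unitary on the
auxiliary space that exchanges $a$ and $b$.

Let $\beta_{SS'}=(\mathrm{id}\otimes\tr)(u_S^*u_{S'})$. This is the matrix of
inner products between two orthonormal systems in $L^2(M_N(\bC),\tr)$. So it
is a contraction, and $\beta_{SS}=1$. Moreover
\begin{equation}\label{eq:beta}
v_S^*\beta_{SS'}v_{S'}
=\sum_{a,b,a',b'}\tr(E^S_{ba}E^{S'}_{a'b'})\,E^S_{ba}E^{S'}_{a'b'}
=\frac1{d_{S\triangle S'}} .
\end{equation}
Indeed the sum factors over the legs. A leg $s$ in both sets contributes
$d_s^{-1}\sum_{a,b}E_{ba}E_{ab}=1$, and a leg in only one of them contributes
$d_s^{-1}\sum_aE_{aa}=d_s^{-1}$.

The errors in the next lemma depend only on the \emph{largest} dimension.
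This is why no condition on the growth of the other legs is needed.

\begin{lemma}\label{lemma:key}
Suppose that $d_1=\max_sd_s$ and $S,S'\subseteq\{2,\dots,r\}$. Then
\[
P_\epsilon u_S^*u_{S'}P_\eta
=\delta_{\epsilon\eta}\,\beta_{SS'}\otimes P_\epsilon+o(1).
\]
In particular $u_SP_\epsilon=O(1)$ and $P_\epsilon v_S=O(1/d_S)$.
\end{lemma}

\begin{proof}
We work in a tensor product of $k\le Kq$ factors. By \eqref{eq:omega},
\[
\omega_mu_S^*u_{S'}\omega_m=\beta_{SS'}\otimes\omega_m ,
\]
and so $\|u_S\omega_m\|=1$.

The projection $\omega_m$ is a tensor product of projections of the same
kind, one for each leg. Let $\omega_m^{(1)}\ge\omega_m$ be the one for the
first leg. It commutes with every $E^S_{ab}$ because $1\notin S$. Hence
$u_S\omega_m=\omega_m^{(1)}u_S\omega_m$, and for $m\ne m'$
\[
\|\omega_mu_S^*u_{S'}\omega_{m'}\|
\le\|\omega_m^{(1)}\omega_{m'}^{(1)}\|=1/d_1 .
\]
Summing over $m$ and $m'$, and noting that $\Omega_+$ and $\Omega_-$ involve
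different factors, we get
\[
\|\Omega_\epsilon u_S^*u_{S'}\Omega_\eta
-\delta_{\epsilon\eta}\,\beta_{SS'}\otimes\Omega_\epsilon\|\le k^2/d_1 .
\]
Since $d_1\ge N^{1/r}$, this tends to $0$. In particular $u_S\Omega_\epsilon$
is bounded. By \eqref{eq:close} and \eqref{eq:factor},
\[
\|u_S(P_\epsilon-\Omega_\epsilon)\|\le4d_Sk^2/N\le4k^2/d_1 ,
\]
so we may replace $\Omega_\pm$ by $P_\pm$ throughout. The last claim follows
from $v_S^*P_\epsilon=d_S^{-1}u_SP_\epsilon\Sigma$.
\end{proof}

\section{Strong Asymptotic Freeness}\label{sec:freeness}

In this section $d_1,\dots,d_r\to\infty$. For a deterministic matrix $A$ put
\[
\cc_{\epsilon,S}(A)=(P_\epsilon A_\epsilon P_\epsilon^\perp)^S
=u_SP_\epsilon\,A_\epsilon P_\epsilon^\perp v_S .
\]

\begin{lemma}\label{lemma:creation}
Suppose that $d_1=\max_sd_s$ and that $S,S'\subseteq\{2,\dots,r\}$ are
non-empty. Let $A,A'$ be deterministic, self-adjoint, of trace $0$ and of
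bounded norm. Then $\cc_{\epsilon,S}(A)=O(1)$, and
\begin{enumerate}
\item[(\textit{i})]
$(A_\epsilon)^S=\cc_{\epsilon,S}(A)+\cc_{\epsilon,S}(A)^*+o(1)$;
\item[(\textit{ii})]
$\cc_{\epsilon,S}(A)^*\cc_{\eta,S'}(A')
=\delta_{\epsilon\eta}\delta_{SS'}\tr(AA')+o(1)$;
\item[(\textit{iii})] $P_\eta\cc_{\epsilon,S}(A)=o(1)$;
\item[(\textit{iv})] $\tr(\cc_{\epsilon,S}(A)\cc_{\epsilon,S}(A)^*)=o(1)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Boundedness follows from Lemma \ref{lemma:key}. Write $P=P_\epsilon$.

(\textit{i}) The two off-diagonal corners of $A_\epsilon$ with respect to $P$
give the two terms on the right. For the diagonal corners, Lemma
\ref{lemma:key} gives
\[
(PA_\epsilon P)^S=(u_SP)A_\epsilon(Pv_S)=O(1/d_S),
\]
while Lemma \ref{lemma:compression} and \eqref{eq:factor} give
\[
(P^\perp A_\epsilon P^\perp)^S=O(d_Sq^2/N)=O(q^2/d_1).
\]

(\textit{ii}) By Lemma \ref{lemma:key} the product is $o(1)$ if
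$\epsilon\ne\eta$. Otherwise it is
\[
v_S^*\big(\beta_{SS'}\otimes P^\perp A_\epsilon PA'_\epsilon P^\perp\big)
v_{S'}+o(1).
\]
Substituting $P=1-P^\perp$ in the middle and applying Lemma
\ref{lemma:compression} to $A$ and to the product of $A$ and $A'$, we obtain
$P^\perp A_\epsilon PA'_\epsilon P^\perp=\tr(AA')P^\perp+o(1)$. Since
$Pv_{S'}=o(1)$, Equation \eqref{eq:beta} shows that the product is
$\tr(AA')/d_{S\triangle S'}+o(1)$. Finally $d_{S\triangle S'}\to\infty$
unless $S=S'$.

(\textit{iii}) We have $u_\emptyset=v_\emptyset=1$. By Lemma \ref{lemma:key}
and \eqref{eq:beta}, up to $o(1)$ the product is
\[
\delta_{\epsilon\eta}\,PA_\epsilon P^\perp\beta_{\emptyset S}v_S
=\delta_{\epsilon\eta}\,PA_\epsilon P^\perp/d_S=o(1).
\]

(\textit{iv}) The operator $\tr(TT^*)=N^{-1}\sum_{ij}T_{ij}T_{ij}^*$ does not
change when the entries of $T$ are permuted. So the expression equals
$\tr(PA_\epsilon P^\perp A_\epsilon P)$. This is $o(1)$ by \eqref{eq:cs},
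because $\tr P=o(1)$.
\end{proof}

We also use the universal property of the Cuntz--Toeplitz algebra
\cite{cuntz}, \cite[Theorem 3.4]{pimsner}. Let $\ell_1,\dots,\ell_m$ be the
left creation operators on the full Fock space of $\bC^m$. If
$t_1,\dots,t_m$ are elements of a unital $C^*$-algebra with
$t_i^*t_j=\delta_{ij}$, then $\ell_i\mapsto t_i$ extends to a unital
$*$-homomorphism. Recall that the $\ell_i+\ell_i^*$ are free standard
semi-circular operators for the vacuum state.

\begin{proposition}\label{prop:deterministic}
Let $A$ be a deterministic tuple converging strongly to $x$, and let
$X=UAU^*$. Then $(X^S)_{S\subseteq[r]}$ is dominated by
$(x^S)_{S\subseteq[r]}$.
\end{proposition}

\begin{proof}
By splitting the sequence into at most $r$ subsequences and relabelling the
legs, we may assume that $d_1=\max_sd_s$. Since $(X^\str)^S=X^{[r]\setminus S}$,
our family consists of the tuples $(A_\epsilon)^S$ with $\epsilon=\pm$ and
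$S\subseteq\{2,\dots,r\}$. For each pair $(\epsilon,S)$ we construct a
homomorphism and a projection $\pp_{\epsilon,S}$ as in Proposition
\ref{prop:criterion}.

First let $S=\emptyset$. We have $\tn{f(A_+)}\le\lim\|f(A)\|=\|f(x)\|$, so
$x\mapsto[A_+]$ extends to a $*$-homomorphism of $\cA$. In the same way
$[A_-]$ defines a $*$-homomorphism of the opposite algebra. Put
$\pp_{\epsilon,\emptyset}=[P_\epsilon]$. Lemma \ref{lemma:compression},
applied to polynomials in $A$, gives \eqref{eq:pingpong} and
$\bE(\pp_{\epsilon,\emptyset})=0$.

Now let $S\ne\emptyset$ and put $\cc_j=[\cc_{\epsilon,S}(A_j-\tr A_j)]$. By
Lemma \ref{lemma:creation}, $\cc_i^*\cc_j=\sigma_{ij}$, and the class of the
$j$th matrix of $(A_\epsilon)^S$ is $\tau(x_j)+\cc_j+\cc_j^*$. Write
$\sigma=\Lambda\Lambda^\str$, where $\Lambda$ is real with $m$ linearly
independent columns. Then there are real linear combinations
$t_1,\dots,t_m$ of the $\cc_j$ such that $t_i^*t_j=\delta_{ij}$ and
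$\cc_j=\sum_l\Lambda_{jl}t_l$. The homomorphism $\ell_l\mapsto t_l$ sends the
semi-circular family
\[
\Big(\tau(x_j)+\sum_l\Lambda_{jl}(\ell_l+\ell_l^*)\Big)_j
\]
to $[(A_\epsilon)^S]$. We restrict it to the $C^*$-algebra of this family.

Put $\pp_{\epsilon,S}=\sum_lt_lt_l^*$, which is $0$ if $m=0$. Its complement
is the image of the vacuum projection $1-\sum_l\ell_l\ell_l^*$, so
\eqref{eq:pingpong} holds. Lemma \ref{lemma:creation}(\textit{iv}) and
\eqref{eq:cs} give $\bE(\pp_{\epsilon,S})=0$.

The projections are mutually orthogonal, by parts (\textit{ii}) and
(\textit{iii}) of Lemma \ref{lemma:creation} and by the case
$S=S'=\emptyset$ of Lemma \ref{lemma:key}. Proposition \ref{prop:criterion}
now gives the conclusion.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:invariant}(\textit{i})]
Fix $f$ and $\varepsilon>0$, and call a tuple \emph{bad} if its partial
transposes satisfy \eqref{eq:bad} with $y=(x^S)_S$. List the polynomials with
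coefficients in $\mathbb{Q}[i]$ as $g_1,g_2,\dots$. Let $\mathcal G_j$ be the
set of tuples $A$ for which the norms and traces of $g_1(A),\dots,g_j(A)$
are within $1/j$ of those of $g_1(x),\dots,g_j(x)$.

There is a $j$ such that $\Prob(UAU^*\text{ is bad})\le2N^{-2}$ for all
$n\ge j$ and all $A\in\mathcal G_j$. Otherwise we could choose, along a
subsequence, deterministic tuples that converge strongly to $x$ and violate
this bound. That would contradict Proposition \ref{prop:deterministic} and
Lemma \ref{lemma:domination}.

The set $\mathcal G_j$ is invariant under conjugation, and $X$ has the law of
$UXU^*$ with $U$ independent of $X$. Hence
\[
\Prob(X\in\mathcal G_j\text{ and }X\text{ is bad})\le2N^{-2}
\qquad(n\ge j),
\]
and this is summable. According to the mode of convergence, either
$X\in\mathcal G_j$ eventually almost surely, or
$\Prob(X\in\mathcal G_j)\to1$. This gives the convergence of traces and the
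upper bound on norms in the same mode. The lower bound on norms follows as in
Lemma \ref{lemma:domination}.
\end{proof}

\section{Legs of Fixed Size}\label{sec:fixed}

\begin{proof}[Proof of Theorem \ref{thm:fixed} in the unitarily invariant case]
Let $m=d_B$, and view $M_m(\bC)$ as the algebra of the legs in $B$. We first
check that $X$ and the matrix units of $M_m(\bC)$ converge strongly to the
generators of the reduced free product $\cA*M_m(\bC)$; compare \cite{cm}.

As in the last proof, it suffices to prove domination when $X=UAU^*$ with
$A$ deterministic. Lemma \ref{lemma:compression} makes no assumption on the
legs. It shows that Proposition \ref{prop:criterion} applies, with the
projection $\pp=[P_+]$ for $\cA$ and $\pp^\perp$ for $M_m(\bC)$. This gives
the bound on norms. By part (\textit{ii}) of that proposition, the image of a
reduced word with a letter from $\cA$ lies in $b\pp\fA+\fA\pp b'$ for some
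$b,b'\in M_m(\bC)$. Since $\bE(bz)=\bE(zb)$ for deterministic $b$, and
$\bE(\pp)=0$, Equation \eqref{eq:cs} shows that $\bE$ vanishes on this image.
So the traces converge too.

Write $X=\sum_{a,b\in[m]}E_{ab}\otimes X_{ab}$. As
$E_{11}\otimes X_{ab}=E_{1a}XE_{b1}$, the blocks $X_{ab}$ converge strongly,
to elements of a corner of $\cA*M_m(\bC)$. Their real and imaginary parts
form a $U(N/m)$-invariant tuple, and Theorem \ref{thm:invariant} applies to
it with the legs outside $B$. So for $R\subseteq[r]\setminus B$ the tuples
$(X_{ab}^R)_{ab}$ converge jointly and strongly to generators of free
algebras $\mathcal D_R$. Now
\[
X^S=\sum_{a,b}(E_{ab})^{S\cap B}\otimes X_{ab}^{S\setminus B}.
\]
Strong convergence is preserved by tensoring with $M_m(\bC)$, because an
injective $*$-homomorphism is completely isometric. Hence $(X^S)_S$ converges
strongly, and the limit of $X^S$ lies in
$M_m(\bC)\otimes\mathcal D_{S\setminus B}$. These algebras are free over
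$M_m(\bC)$ with respect to $\mathrm{id}\otimes\tau$.

Let $O=\bigotimes_{s\in B}O_s$ with each $O_s$ real orthogonal. Then
$(OXO^*)^S=OX^SO^*$, and $OXO^*$ has the law of $X$. So if $y$ is a
polynomial in the limit family, $(\mathrm{id}\otimes\tau)(y)$ commutes with
every such $O$, and is therefore a scalar. Thus a centred $y$ is centred over
$M_m(\bC)$, and freeness over $M_m(\bC)$ gives freeness of the subfamilies
over $\bC$.

Finally let $D=S\triangle S'\subseteq B$. We may assume that $\tau(x_j)=0$.
By \eqref{eq:factor} and the freeness of $\cA$ and $M_m(\bC)$,
\[
\tr(X_j^SX_j^{S'})=\sum_{a,b}\tr(X_jE^D_{ab}X_jE^D_{ab})
\longrightarrow\sigma_{jj}\sum_{a,b}\tr(E^D_{ab})^2=\frac{\sigma_{jj}}{d_D}.
\qedhere
\]
\end{proof}

\section{The Case of Real Matrices}\label{sec:real}

\begin{proof}[Proof of Theorems \ref{thm:invariant} and \ref{thm:fixed} in
the orthogonal case]
In Section \ref{sec:tensor} replace $U(N)$ by $O(N)$, and take for the
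$h_\alpha$ the matrices $(E_{ij}-E_{ji})/\sqrt N$ with $i<j$. In place of
\eqref{eq:casimir} we have
\[
\sum_\alpha h_\alpha\otimes h_\alpha=\omega-F/N,\qquad
\sum_\alpha h_\alpha^2=-(1-1/N).
\]
There is now one kind of tensor factor, and we use only the sign $+$. We have
$Q_+=\Omega_+-N^{-1}\sum_mF_m$, with $\Omega_+$ the sum of all the
$\omega_m$, and $U^*Q_+U=1-1/N-\widehat Q_+$. Thus \eqref{eq:close} and
Lemmas \ref{lemma:compression}, \ref{lemma:key} and \ref{lemma:creation} hold
with the same proofs. If $t$ is the largest leg, the proof of Proposition
\ref{prop:deterministic} shows that $(X^S)_{t\notin S}$ is dominated by
$(x^S)_{t\notin S}$.

If $1\notin S$ and $t\in S$, then $X_j^S=\pm X_j^{[r]\setminus S}$, where
$[r]\setminus S$ is a proper non-empty set that omits $t$. These changes of
sign preserve the law of the semi-circular family. Indeed $\tau(x_j)=0$ if
$X_j$ is antisymmetric, and $\sigma_{ij}=0$ if $X_i$ and $X_j$ have opposite
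signs. So $(X^S)_{1\notin S}$ is dominated by $(x^S)_{1\notin S}$. The
passage to random tuples is unchanged.

The proof in Section \ref{sec:fixed} is also unchanged, because the real and
imaginary parts of the blocks $X_{ab}$ are again symmetric or antisymmetric.
\end{proof}

A Gaussian Wishart matrix is unitarily invariant in the complex case and
orthogonally invariant in the real case. It converges strongly, almost
surely, to a Marchenko-Pastur operator. This follows from the
Marchenko-Pastur theorem, the convergence of the extreme singular values of
$G$ \cite{bs}, and Gaussian concentration. The limit has mean $c$ and
variance $c$. So Theorems \ref{thm:wishart} and \ref{thm:fixed} are now
proved for Gaussian $\xi$.

\section{The Case of Non-Gaussian Wishart Matrices}\label{sec:wishart}

Let $g$ be the centred Gaussian variable with the same covariance as $\xi$,
viewed as a vector in $\bR^2$ or in $\bR$. Let $\widetilde G$ be the
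corresponding Gaussian matrix. Throughout this section we assume
\eqref{eq:tail}, and we assume that
$((\widetilde G\widetilde G^*)^S)_S$ converges strongly in probability to a
tuple $y$. We shall show that $(W^S)_S$ does too. No other assumption on the
legs is needed. Put $L=N^{9/20}$.

\begin{lemma}\label{lemma:truncation}
We can realize $G$ as $Z+H+\Delta$, where
\begin{enumerate}
\item[(\textit{i})] the entries of $Z$ are independent copies of
$\zeta/\sqrt N$, where $\zeta$ is centred, has the covariance of $\xi$, and
satisfies $|\zeta|\le2L$;
\item[(\textit{ii})] $H$ is independent of $Z$, $\|H\|\to0$ in probability,
and $HH^*$ is diagonal with probability tending to $1$;
\item[(\textit{iii})] $\|\Delta\|_\HS\to0$ in probability.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\theta=\Prob(|\xi|>L)=O(L^{-4})$. Let $\xi'$ have the law of $\xi$ given
$|\xi|\le L$, and let $G'$ be the matrix made from $\xi'$. Independently,
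mark each position with probability $\theta$. Let $H$ be $0$ at the unmarked
positions, and at the marked ones have independent entries with the law of
$\xi/\sqrt N$ given $|\xi|>L$. Replacing the marked entries of $G'$ by those
of $H$ gives a copy of $G$. The removed entries have expected squared
Hilbert--Schmidt norm $O(p\theta)=o(1)$.

The probability that two marks share a row or a column is
$O(N^3\theta^2)=o(1)$. If no two do, then $HH^*$ is diagonal and $\|H\|$ is
the largest modulus of an entry of $H$. This tends to $0$ in probability,
since $Np\Prob(|\xi|>\delta\sqrt N)\to0$ for each $\delta>0$ by
\eqref{eq:tail}.

The tail bound also gives $\E\xi'=O(L^{-3})$, and shows that the covariances
of $\xi'$ and $\xi$ differ by $O(L^{-2})$. So there is a real-linear map
$\Theta=1+O(L^{-2})$ such that $\zeta=\Theta(\xi'-\E\xi')$ satisfies
(\textit{i}) for large $n$. Then $\E\|Z-G'\|_\HS^2=O(pL^{-4})=o(1)$.
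\end{proof}

In the next two lemmas $H$ is deterministic, $\|H\|\to0$, and $HH^*$ is
diagonal. Put
\[
M=Z+H,\qquad\widetilde M=\widetilde G+H,\qquad
Y=MM^*,\qquad\widetilde Y=\widetilde M\widetilde M^* .
\]
We call a position $\alpha\in[N]\times[p]$ a \emph{site}. On the probability
space of $Z$, let $\cH_k$ be the closed span of the functions of at most $k$
of the variables $\zeta_\alpha$. On the Gaussian side we attach to each site,
besides $g_\alpha$, an infinite sequence of auxiliary independent standard
Gaussian variables. We let $\widetilde\cH_k$ be the closure of the
polynomials of degree at most $k$ in all the Gaussian variables.

\begin{lemma}\label{lemma:gaussian}
The tuple $(\widetilde Y^S)_S$ is dominated by $y$.
\end{lemma}

\begin{proof}
For unit vectors $u$ and $v$, the centred Gaussian variable
\[
u^*(\widetilde GH^*)^Sv=\Tr\big(\widetilde GH^*(vu^*)^S\big)
\]
has second absolute moment at most $\|H\|^2/N$. A union bound over two
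$1/4$-nets, each of size at most $9^{2N}$, shows that
$\|(\widetilde GH^*)^S\|\le C\|H\|$ with probability tending to $1$. Also
$(HH^*)^S=HH^*$. Hence $(\widetilde Y^S)_S$ converges strongly in probability
to $y$.

Fix $f$ and $\varepsilon>0$. For a large constant $C$, consider the set of
$\widetilde G$ for which $\|\widetilde Y^S\|\le C$ for all $S$, and for which
\eqref{eq:bad} fails with $\varepsilon/2$ in place of $\varepsilon$. Its
probability is eventually at least $1/2$. Moving $\widetilde G$ from this set
by $\delta$ in Hilbert--Schmidt norm moves $\widetilde Y$, and hence every
$\widetilde Y^S$, by at most $(2\sqrt C+\delta)\delta$ in that norm. So for a
small fixed $\delta$, \eqref{eq:bad} fails on the $\delta$-neighbourhood of
the set. By Gaussian concentration \cite{ledoux}, the event \eqref{eq:bad}
has probability at most $e^{-aN}$ for some $a>0$.

Let $T=f((\widetilde Y^S)_S)$, and note that $\E\|T\|^8\le N^{O(1)}$. If the
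vector $\phi$ has entries in $\widetilde\cH_k$, then
$\|\phi\|_{L^4}\le3^{k/2}\|\phi\|_{L^2}$ by hypercontractivity
\cite[Ch.~5]{janson}. Using H\"older's inequality on the event \eqref{eq:bad}
we get
\[
\|T\|_k\le\|f(y)\|+\varepsilon+N^{O(1)}e^{-aN/8}\,3^{k/2}.
\]
For $k=Kq$ the last term tends to $0$. The same argument applies to
$\tr T-\tau(f(y))$.
\end{proof}

\begin{lemma}\label{lemma:comparison}
The tuple $(Y^S)_S$ is dominated by $y$.
\end{lemma}

\begin{proof}
Consider one site. Since $\zeta$ and $g$ have the same mean and covariance,
there is an isometry $J_0$ from the $L^2$ space of $\zeta$ into the Gaussian
functions of degree at most $1$ that sends $1,\zeta,\overline\zeta$ to
$1,g,\overline g$. We send the orthogonal complement of these three functions
into the span of the auxiliary variables. The tensor product $J$ of the maps
$J_0$ over all sites is an isometry that takes $\cH_k$ into
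$\widetilde\cH_k$. We claim that for $k=Kq$
\begin{equation}\label{eq:intertwine}
\|\widetilde Y^SJ-JY^S\|_k=O(Lq/\sqrt N)=o(1).
\end{equation}

On either space let $\E_\alpha$ integrate out the site $\alpha$, and let
$n_\alpha=1-\E_\alpha$. These commuting projections preserve the degree, and
\begin{equation}\label{eq:number}
\sum_\alpha\|n_\alpha\phi\|^2\le k\|\phi\|^2
\quad\text{if $\phi$ has degree at most $k$.}
\end{equation}
Put $R_\alpha=g_\alpha J-J\zeta_\alpha$ and
$R'_\alpha=\overline g_\alpha J-J\overline\zeta_\alpha$. By
hypercontractivity $\|gJ_0\|\le3$, so both have norm at most $2L+3$. At one
site, $gJ_0-J_0\zeta$ kills the constants. Its range is orthogonal to the
constants, because
$\langle\overline g,J_0\phi\rangle=\langle\overline\zeta,\phi\rangle$. Hence
$R_\alpha=n_\alpha R_\alpha n_\alpha$, and likewise for $R'_\alpha$.

Let $E_\alpha$ be the $N\times p$ matrix unit at $\alpha$, and put
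$T_\alpha=(E_\alpha M^*)^S$ and
$\widetilde T_\alpha=(E_\alpha\widetilde M^*)^S$. Replacing the two factors
in each entry of $Y$ one at a time gives
\begin{equation}\label{eq:replace}
\widetilde Y^SJ-JY^S=\frac1{\sqrt N}\sum_\alpha
\big(\widetilde T_\alpha^*R'_\alpha+R_\alpha T_\alpha\big).
\end{equation}

Let $\alpha=(i,j)$. At each point of the probability space,
$\|T_\alpha\|\le\|T_\alpha\|_\HS$, which is the length of the $j$th column of
$M$. For every site $\gamma$ we have
$\|\zeta_\gamma\phi\|\le\|\phi\|+2L\|n_\gamma\phi\|$. Summing the squares
over this column and using \eqref{eq:number}, we find
\[
\|T_\alpha\|_k^2=O(1+L^2k/N)=O(1),
\]
uniformly in $\alpha$. The same holds for $\widetilde T_\alpha$, because
multiplication by $g_\gamma$ has norm at most $2\sqrt{k+1}\le2L$ on
$\widetilde\cH_k$.

Only the diagonal entry $(i,i)$ of $T_\alpha$ depends on the site $\alpha$.
So
\[
[n_\alpha,T_\alpha]=N^{-1/2}E_{ii}\otimes[n_\alpha,\overline\zeta_\alpha].
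\]
The last commutator is
$\overline\zeta_\alpha\E_\alpha-\E_\alpha\overline\zeta_\alpha$, which has
norm $1$. Hence
$\sum_\alpha\|[n_\alpha,T_\alpha]\phi\|^2\le(p/N)\|\phi\|^2$. Together with
\eqref{eq:number} this gives
\begin{equation}\label{eq:square}
\sum_\alpha\|n_\alpha T_\alpha\phi\|^2=O(k)\|\phi\|^2
\end{equation}
for $\phi$ of degree at most $k$. The same proof applies to
$\widetilde T_\alpha$.

Let $\phi$ and $\psi$ be unit vectors with entries in $\cH_k$ and
$\widetilde\cH_{k+2}$ respectively. Pairing \eqref{eq:replace} with them, we
obtain
\begin{multline*}
|\langle\psi,(\widetilde Y^SJ-JY^S)\phi\rangle|\\
\le\frac{2L+3}{\sqrt N}\sum_\alpha\Big(
\|n_\alpha\widetilde T_\alpha\psi\|\,\|n_\alpha\phi\|
+\|n_\alpha\psi\|\,\|n_\alpha T_\alpha\phi\|\Big).
\end{multline*}
By the Cauchy--Schwarz inequality, \eqref{eq:number} and \eqref{eq:square},
the sum is $O(k)$. The vector $(\widetilde Y^SJ-JY^S)\phi$ has degree at most
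$k+2$, so this proves \eqref{eq:intertwine}.

Since $J$ is an isometry, \eqref{eq:intertwine} and Lemma
\ref{lemma:gaussian} give $Y^S=O(1)$. By telescoping, for every polynomial
$f$ and every $K$,
\[
\big\|f\big((\widetilde Y^S)_S\big)J-Jf\big((Y^S)_S\big)\big\|_{Kq}\to0 .
\]
The same holds after applying $\tr$. So both conditions for domination pass
from $(\widetilde Y^S)_S$ to $(Y^S)_S$.
\end{proof}

\begin{proof}[Proof of Theorems \ref{thm:wishart} and \ref{thm:fixed} for
general $\xi$]
Write $G=Z+H+\Delta$ as in Lemma \ref{lemma:truncation}. Choose
$\delta_n\to0$ such that, with probability tending to $1$, we have
$\|H\|\le\delta_n$ and $HH^*$ is diagonal. Lemmas \ref{lemma:comparison} and
\ref{lemma:domination} apply to every deterministic sequence with these two
properties. So for given $f$ and $\varepsilon$, the probability of
\eqref{eq:bad} tends to $0$ uniformly over such $H$. Conditioning on $H$, we
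see that $((MM^*)^S)_S$ converges strongly in probability to $y$. In
particular $\|M\|$ is bounded in probability, and
\[
\|W^S-(MM^*)^S\|\le\|W-MM^*\|_\HS
\le(2\|M\|+\|\Delta\|)\|\Delta\|_\HS\to0
\]
in probability. Thus $(W^S)_S$ has the same strong limit as in the Gaussian
case.

It remains to show that \eqref{eq:tail} is needed; this is the classical
argument, see \cite{silverstein}. Suppose that $t_j^4\Prob(|\xi|>t_j)\ge a>0$
for some $t_j\to\infty$, and let $N=n^r$. Given $C>0$, for each large $j$
there is an $n$ with $C\sqrt N\le t_j\le2C\sqrt N$. For these $n$ we have
\[
Np\Prob(|\xi|>C\sqrt N)\ge\frac{ap}{16C^4N},
\]
which is bounded away from $0$. So with probability bounded away from $0$
some entry of $G$ exceeds $C$ in modulus, and then $\|W\|>C^2$. Since $C$ is
arbitrary, $\|W\|$ has no finite constant limit in probability.
\end{proof}

\end{document}
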